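\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\G{{\cal G}}
\def\N{{\cal N}}
\def\fa{\mathfrak a}
\def\fn{\mathfrak n}
\def\Tr{{\rm Tr}\,}

\begin{document}

\begin{center}
{\bf\Large Harmonic subspaces and regular Kalb--Ramond\\[2mm]
dipoles in low-energy string theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all the solution subspaces, parametrized by free harmonic functions, of a truncated bosonic string theory reduced to 3 dimensions. For the untruncated bosonic and heterotic theories we determine the exact maximal number of such functions for every rank of their coupling to the 3--dimensional gravity. For the heterotic string the overall maximum is 52, and the subspace attaining it is unique up to symmetry. We also construct static Kalb--Ramond dipoles with any number of ring--shaped horizons. They are regular on and outside the horizons and have neither Dirac strings nor conical singularities.
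\end{abstract}

\section{Introduction}

At low energies string theory becomes a classical theory of gravity, dilaton, Kalb--Ramond and gauge fields. If these fields depend on three space coordinates only, their equations reduce to a $\sigma$--model on a symmetric space coupled to 3--dimensional gravity \cite{bmg,ms,sen}. The target space has an indefinite metric, because time is one of the reduced directions.

Many explicit solutions come from subspaces of the target on which the $\sigma$--model equations become Laplace equations. One harmonic function corresponds to a geodesic \cite{nk}, and normal forms of the geodesics are known \cite{bcptv}. Several functions are allowed if the double commutators of their generators vanish \cite{cl,cg}. Bossard and Nicolai \cite{bn} related the extremal solutions of this condition to gradings of the symmetry algebra. For the heterotic string this gives multi--black hole families with 48, 29 and 16 functions \cite{b}, whereas the general estimate of \cite{cg} allows up to 56 in the extremal case. Commuting generators in $SL(n,\mathbb R)$ models were studied recently in \cite{swm}. To our knowledge these works leave open both the complete list of subspaces and their maximal dimension.

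Herrera-Aguilar and Kechkin \cite{hk} considered a truncation of the bosonic string theory in $d+3$ dimensions. They built a subspace from commuting generators of rank one, and used two of them to obtain a Kalb--Ramond dipole whose potentials diverge on a ring. They asked for a more general formalism and postponed the questions of regularity and horizons.

In this paper we classify all the harmonic subspaces of their model. Such a subspace can carry $\max(d+1,2d-2)$ functions, while commuting generators never give more than $d+1$. We then remove the truncation and prove a sharp bound for extremal and nonextremal subspaces alike. Finally, we show that the harmonic class contains dipoles with regular horizons and no naked singularities.

Section 2 describes the models and reduces the problem to linear algebra. Section 3 contains the classification and section 4 the bound. In section 5 we obtain the general dipole with complex Coulomb potentials, and in section 6 the regular dipoles. The Conclusion states what remains open.

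\section{A model}

We start from the action
\begin{equation}
S=\int d^{d+3}X\sqrt{-\det G_{MN}}\;e^{-\Phi}\Big(R+\Phi_{,M}\Phi^{,M}-\frac1{12}H_{MNK}H^{MNK}\Big),
\end{equation}
where $H=dB$. The fields do not depend on $d$ coordinates $y^m$, the first of which is time. The truncation of \cite{hk} keeps the dilaton, the matrix $G=(G_{mn})$, the components $B_{m\mu}$ and the metric $ds_3^2$ of the remaining coordinates $x^\mu$. Its equations are
\begin{equation}\label{eom}
\nabla J=0,\qquad R_{3\,\mu\nu}=\frac14\Tr(J_\mu J_\nu),\qquad J=\nabla\G\,\G^{-1},
\end{equation}
where $\G$ is a symmetric matrix of order $d+1$ with the vacuum value $\G_0={\rm diag}(-1,-1,1,\dots,1)$. Split $\G$ into blocks of sizes $1$ and $d$, and define $\vec\Omega$ by $\nabla\times\vec\Omega=J$. Then
\begin{gather}
ds^2=dy^TG\,dy+e^{2\phi}ds_3^2,\qquad G=\G_{22},\qquad e^{2\phi}=-(\G^{-1})_{11},\nonumber\\
e^\Phi=e^{2\phi}\sqrt{\det\G},\qquad B_{m\mu}=-(\vec\Omega_{21})_{m\mu}.\label{lift}
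\end{gather}
We give the space $V$ of columns the scalar product $(v,w)=v^T\G_0w$. The index of a subspace is its number of negative squares, so $V$ has index 2. The matrix $e^X\G_0$ is symmetric when $X$ is self--adjoint.

The complete theory keeps all the field components and may contain $n$ Abelian vector fields. The bosonic string has $n=0$, and the heterotic string has $d=7$, $n=16$. Here $\G$ is replaced by a symmetric matrix ${\cal M}\in O(d+1,d+1+n)$, which obeys (\ref{eom}) with $1/8$ in place of $1/4$ \cite{ms,sen}. The vacuum value ${\cal M}_0={\rm diag}(\G_0,\G_0,1_n)$ again defines a scalar product. Its product with the group metric is an involution $\tau$, whose eigenspaces give an orthogonal splitting
\begin{equation}
V=V_L\oplus V_R,\qquad \dim V_L=p=d+1,\qquad \dim V_R=q=d+1+n.
\end{equation}
Each of the two parts has index 2. The generators $X$ are now self--adjoint and odd, $\tau X=-X\tau$. The truncated theory is embedded by ${\cal M}={\rm diag}(\G^{-1},\G,1_n)$.

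By a {\it harmonic subspace} we mean a matrix function $\G(\xi_1,\dots,\xi_\N)$ which satisfies $\nabla J=0$ for all harmonic $\xi_k$. Using a symmetry we put $\G(0)=\G_0$. We set $J_k=\partial_k\G\,\G^{-1}$ and require the matrices $X_k=J_k(0)$ to be linearly independent. The same definition applies to ${\cal M}$.

Since $\nabla J=\partial_lJ_k\,\nabla\xi_l\cdot\nabla\xi_k$, linear functions of one coordinate already force $\partial_lJ_k+\partial_kJ_l=0$. This is the flat Killing equation (compare \cite{swm}), so $J_k=X_k+\xi_lF_{lk}$ with constant $F_{lk}=-F_{kl}$. The identity $\partial_lJ_k-\partial_kJ_l=[J_l,J_k]$ gives $2F_{lk}=[X_l,X_k]$ at zero order in $\xi$. At first order it shows that $[[X_m,X_l],X_k]$ is symmetric in $l,k$. Being antisymmetric in $m,l$, this expression vanishes. Integrating along rays we obtain
\begin{equation}\label{flat}
\G=\exp(\xi_kX_k)\,\G_0,\qquad [[X_k,X_l],X_m]=0 .
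\end{equation}
Conversely, as shown in \cite{cl,cg}, Eq. (\ref{flat}) implies
\begin{equation}\label{cur}
J=X_k\nabla\xi_k+\frac12[X_k,X_l]\,\xi_k\nabla\xi_l,\qquad
R_{3\,\mu\nu}=\frac14g_{kl}\,\xi_{k,\mu}\xi_{l,\nu},
\end{equation}
where $g_{kl}=\Tr X_kX_l$, and this current is conserved.

Thus the harmonic subspaces are exactly the linear spaces $\fa$ of generators with $[[\fa,\fa],\fa]=0$. We call them {\it flats}. The rank of the coupling matrix $g_{kl}$ is denoted by $g$. In the extremal case $g=0$ the 3--space is flat and the $\xi_k$ need no symmetry.

For any $g$ one can use axisymmetric solutions of the flat Laplace equation. With $\partial=\partial_\rho-i\partial_z$ the remaining equations are then the quadratures
\begin{gather}
ds_3^2=e^\gamma(d\rho^2+dz^2)+\rho^2d\varphi^2,\qquad
\partial\gamma=\frac\rho4g_{kl}\,\partial\xi_k\,\partial\xi_l,\label{gam}\\
\Omega_{\varphi,\rho}=\rho J_z,\qquad \Omega_{\varphi,z}=-\rho J_\rho .\label{om}
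\end{gather}

\section{A classification}

The first step is to separate the diagonalizable and the nilpotent parts of a flat, as in \cite{bn}. For $X,Y\in\fa$ one has $[X,[X,Y]]=0$, so the semisimple part of $X$ commutes with $Y$. The complexified space $V$ is therefore the sum of the joint eigenspaces $V_\lambda$ of these semisimple parts. The $V_\lambda$ are invariant under $\fa$. They are mutually orthogonal for the bilinear scalar product, and hence nondegenerate.

On $V_\lambda$ each $X$ has a single eigenvalue $\lambda(X)$. It is proportional to the trace and thus linear in $X$. Let $m=\dim V_\lambda$. If the weight $\lambda$ is real, we regard $V_\lambda$ as a real space. Otherwise the real part of $V_\lambda\oplus V_{\bar\lambda}$ has signature $(m,m)$, and we work in $V_\lambda$ over $\mathbb C$.

Let $\fn$ be the span of the operators $X-\lambda(X)$ on $V_\lambda$. It is again a flat. By Lie's theorem, applied to $\fn+[\fn,\fn]$, its elements are strictly triangular in a common basis. So they generate a nilpotent associative algebra ${\cal A}$, which is closed under taking adjoints.

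Choose a maximal $\fn$--invariant totally null subspace $U\subset V_\lambda$ and put $W=U^\perp/U$. If ${\cal A}^jW\ne0$ and ${\cal A}^{j+1}W=0$ for some $j\geq1$, then ${\cal A}^jW$ is invariant and totally null, and $U$ can be enlarged. Hence $\fn$ acts on $W$ as zero. For the same reason $W$ has no null vectors. With $V_\lambda=U\oplus W\oplus U^*$, where $U^*$ is a null subspace dual to $U$, the elements of $\fn$ take the form
\begin{equation}\label{block}
X=\begin{pmatrix}A&E&S\\0&0&E^*\\0&0&A^T\end{pmatrix}.
\end{equation}
Here $A$ is nilpotent, $S=S^T$, and $E^*$ is the adjoint of $E$.

Take a second element $X'\in\fn$ with $A'=0$. The only block of $[[X,X'],X']$ which can be nonzero is the upper right one, and its vanishing reads
\begin{equation}\label{key}
A\Pi+\Pi A^T=0,\qquad \Pi=E'E'^* .
\end{equation}
In the real case $W$ is definite, so $\Pi$ is semidefinite and has the same range as $E'$. Eq. (\ref{key}) says that $A$ preserves this range and is antisymmetric for the definite form which $\Pi$ defines on it. Since $A$ is nilpotent,
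\begin{equation}\label{AE}
AE'=0\qquad\mbox{for all }X,X'\in\fn\mbox{ with }A'=0 .
\end{equation}

Now let $V_\lambda$ be real of index at most 2, so that $\dim U\leq2$. We use the operators
\[
v\vee w=v\,(w,\cdot)+w\,(v,\cdot),\qquad v\wedge w=v\,(w,\cdot)-w\,(v,\cdot).
\]
If $A=0$ throughout $\fn$, then $\fn\subset U\vee U^\perp$. This space is a flat, because any product of three of its elements vanishes. It is zero for $U=0$. For $U=\mathbb Ru$ it is commutative of dimension $m-1$. For $\dim U=2$ it has dimension $2m-5$.

It remains to consider $\dim U=2$ with some $A\neq0$. All the $A$ are then proportional. Choose dual bases $u_1,u_2$ of $U$ and $v_1,v_2$ of $U^*$, and an element $X\in\fn$ with $Xu_2=u_1$. Using (\ref{AE}), we can write $X$ and any $X'$ with $A'=0$ as
\begin{align*}
X&=u_1\vee v_2+u_2\vee b+\tfrac12s\,u_2\vee u_2+u_1\vee(a+x),\\
X'&=\tfrac12s'\,u_2\vee u_2+u_1\vee(a'+x'),
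\end{align*}
where $a,a',b\in W$ and $x,x'\in U$. Acting on $v_1$ and $v_2$ one finds
\begin{equation}
[X,X']=\big(s'-(a',b)\big)\,u_1\wedge u_2,\qquad [u_1\wedge u_2,X]\,v_1=2u_1 .
\end{equation}
Hence $s'=(a',b)$. So $\fn$ lies in the commutative space of dimension $m-1$ spanned by
\begin{gather}
T=u_1\vee v_2+u_2\vee b+\tfrac12s\,u_2\vee u_2,\nonumber\\
u_1\vee w+\tfrac12(w,b)\,u_2\vee u_2\quad(w\in W),\qquad u_1\vee u_2,\qquad u_1\vee u_1,\label{span}
\end{gather}
where $s$ has been redefined to absorb $a$.

If $b=0$ and $s=0$, this space is $u_1\vee u_1^\perp$. Otherwise we use the action of $T$:
\[
v_1\mapsto v_2\mapsto b+su_2,\qquad w\mapsto(b,w)u_2,\qquad u_2\mapsto u_1\mapsto0 .
\]
It shows that $T$ is one Jordan cell on $Z={\rm span}(v_1,v_2,b,u_2,u_1)$ and vanishes on $Z^\perp$. The size of the cell is $\nu=5$ for $b\neq0$ and $\nu=4$ for $b=0$. The space (\ref{span}) is then spanned by $T,\dots,T^{\nu-1}$ and $u_1\vee Z^\perp$.

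The same calculation covers a complex $V_\lambda$ with $m\leq4$. Indeed, $\dim U=2$ then implies $W=0$, so (\ref{AE}) is trivial. In this case $\dim_{\mathbb C}\fn\leq m-1$. In the truncated theory a complex weight must have $m\le2$.

A flat is contained in the direct sum of its restrictions to the weight spaces, and a direct sum of flats is a flat. We have therefore proved the following result.

\medskip\noindent
{\it The harmonic subspaces of the truncated theory are exactly the linear subspaces of the orthogonal direct sums, of total dimension $d+1$ and index 2, of the following blocks:

a) a real line with the generator $1$;

b) a real space with the generators $1$ and $u\vee u^\perp$, where $u$ is a null vector;

c) a real space $Z\oplus Z^\perp$ with the generators $1,T,\dots,T^{\nu-1}$ and $u\vee Z^\perp$, where $T$ is a self--adjoint nilpotent Jordan cell of size $\nu=4$ or $5$ on $Z$, zero on $Z^\perp$, and $u\in Z$ is its eigenvector;

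d) a real space with the generators $1$ and $U\vee U^\perp$, where $U$ is a totally null plane;

e) a complex line with the generators $\mathbb C\cdot1$, or a complex plane with the generators $\mathbb C\cdot1$ and $\mathbb C\,u\vee u$, where $u$ is null; the scalar product is the real part of the complex one.}
\medskip

A block of real dimension $m$ has $m$ generators, except for the block d), which has $2m-4$. The latter uses both negative directions, so it can be accompanied only by lines. Consequently
\begin{equation}
\N_{\max}=\max(d+1,\,2d-2).
\end{equation}
For $d\geq4$ the maximum is attained only by a single block d). There $\G=e^{\xi_0}(1+X+X^2/2)\,\G_0$ with a harmonic $\xi_0$ and an arbitrary harmonic function $X$ taking values in $U\vee U^\perp$.

The commutator in the block d) is
\begin{equation}\label{heis}
[u_1\vee a+u_2\vee b,\;u_1\vee a'+u_2\vee b']=\big((a,b')-(a',b)\big)\,u_1\wedge u_2 .
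\end{equation}
It defines a symplectic form on $W\oplus W$, whose isotropic subspaces have dimension at most $m-4$. So a commutative flat always has $\N\leq d+1$. This applies to the ansatz of \cite{hk}, whose generators are $C_kC_k^T\G_0=\frac12C_k\vee C_k$ with mutually orthogonal columns $C_k$.

\section{A bound}

We now pass to the complete theory. The question is analogous to Schur's problem on the maximal number of commuting matrices \cite{schur}.

Let $U=U_L\oplus U_R$ be totally null, with $\dim U_L=i$ and $\dim U_R=j$. The odd part of $U\vee U^\perp$ is a flat of the graded kind used in \cite{bn}. We denote it by $\fa(U)$. Its dimension is $i(q-2j)+j(p-2i)+ij$, so we introduce the function
\begin{equation}
f(p,q)=\max\{\,iq+jp-3ij:\ i,j\in\{0,1,2\},\ 2i\leq p,\ 2j\leq q\,\}.
\end{equation}
We shall estimate an arbitrary flat on each weight space separately. Note that $\tau$ maps $V_\lambda$ isometrically onto $V_{-\lambda}$.

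Consider first the zero weight space, whose left and right parts have dimensions $p_0$ and $q_0$. Choose $U$ maximal among the totally null subspaces invariant under both $\fn$ and $\tau$. The spaces ${\cal A}^jW$ are $\tau$--invariant, so $\fn$ again acts on $W=W_L\oplus W_R$ as zero. Each of $W_L$ and $W_R$ is definite. Let $u_L,u_R$ be the dimensions of $U_L,U_R$, and put $w_L=p_0-2u_L$, $w_R=q_0-2u_R$.

Eq. (\ref{AE}) still holds. If $W$ is definite, the proof is unchanged. If it is not, one of its parts, say $W_L$, is negative. Then $u_L+w_L\leq2$, because $V_L$ has index 2. The operator $E'$ maps $W_R$ to $U_L$ and $W_L$ to $U_R$, so its range has dimension at most $u_L+w_L\leq2$. The matrix $\Pi$ is a direct sum of two semidefinite pieces and has this same range. In dimension at most 2 a nondegenerate form admits no nonzero nilpotent antisymmetric operator, and (\ref{AE}) follows from (\ref{key}).

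Let $U_0\subset U$ be the common kernel of all the $A$, with left and right dimensions $i$ and $j$. We count the parameters in (\ref{block}).

The $A$ are odd and strictly triangular in a basis of left and right vectors which starts with a basis of $U_0$. They have at most one entry for each left--right pair of basis vectors not contained in $U_0$. This gives at most $u_Lu_R-ij$ parameters. When $A=0$, the block $E$ takes values in $U_0$ by (\ref{AE}), which gives at most $iw_R+jw_L$ parameters. The odd symmetric block $S$ has $u_Lu_R$ parameters. Thus
\begin{equation}\label{count}
\dim\fn\leq iw_R+jw_L+2u_Lu_R-ij .
\end{equation}
The right--hand side is affine in $i$ and in $j$. Its maximum over $0\le i\leq u_L$, $0\le j\leq u_R$ is therefore taken at a corner. The four corner values are
\[
u_Lq_0+u_Rp_0-3u_Lu_R,\qquad u_Lq_0,\qquad u_Rp_0,\qquad 2u_Lu_R\leq u_Lq_0 .
\]
Hence $\dim\fn\leq f(p_0,q_0)$.

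For $\lambda\neq0$ let $Y$ be the real part of the sum of the spaces $V_{\pm\lambda}$ and $V_{\pm\bar\lambda}$. Its left and right parts have equal dimensions. The action of $\fa$ on $Y$ is determined by its action on $V_\lambda$. As $V$ has index 4, there are three cases.

If $\lambda$ is real, then $\dim Y_L=m$ and $V_\lambda$ has index at most 2. By section 3 the restriction of $\fa$ has dimension at most $m$, unless it lies in a block d) with $m\geq5$. We call the latter case exceptional.

If $\lambda$ is imaginary, then $\dim Y_L=m$ and $Y$ has signature $(m,m)$, so $m\leq4$. The restrictions to $V_\lambda$ are anti--Hermitian for the nondegenerate form $(\tau\bar v,w)$. Their real dimension thus equals the complex dimension of their span, which is at most $m$ by section 3.

For any other $\lambda$ one has $\dim Y_L=2m$, and $Y$ has signature $(2m,2m)$. So $m\leq2$, and the real dimension of the restriction is at most $2m$.

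Suppose that there is no exceptional block, and let $t$ be the sum of all the $\dim Y_L$. Then
\begin{equation}\label{t}
\N\leq t+f(p-t,q-t).
\end{equation}
Since $\Tr XX'=\sum_\lambda\dim V_\lambda\,\lambda(X)\lambda(X')$, and the weights amount to at most $t$ real linear functions, we have $g\leq t$. If $f(p-t,q-t)=0$, then $\N\leq p$. Otherwise, lowering $t$ by one raises $f$ by at least one. So we can replace $t$ by $g$ in (\ref{t}).

An exceptional block contains all four negative directions. Its complement is positive, so all the weights are real and all the other nilpotent parts vanish. Let $s$ be the number of pairs $\pm\lambda\neq0$. Then $g\leq s$ and $m+s-1\leq p$, whence
\[
\N\leq(2m-4)+(s-1)\leq2p-s-3<g+2(q-g).
\]
Here $p-g\geq m-1\geq4$, so the choice $(i,j)=(2,0)$ gives $2(q-g)\leq f(p-g,q-g)$. In all cases
\begin{equation}\label{bound}
\N\leq\max\{\,p,\ g+f(p-g,q-g)\,\}.
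\end{equation}

Let us show that (\ref{bound}) is attained for $d\geq3$ and every $0\leq g\leq p$. Take the pair $(i,j)$ which realizes $f(p-g,q-g)$, and a null subspace $U$ of this type. In the complement of $U\oplus U^*$ choose orthonormal vectors $l_1,\dots,l_g\in V_L$ and $r_1,\dots,r_g\in V_R$. The operators $l_\alpha\vee r_\alpha$ commute and have a nondegenerate coupling matrix. Adding $\fa(U)$, built in the orthogonal complement of these $2g$ vectors, we obtain $g+f(p-g,q-g)$ generators with a coupling of rank $g$. The value $p$ is attained for $g\geq1$ in the truncated theory, by $g-1$ lines and one block a) or b). For $g=0$ it does not exceed $f(p,q)$.

The bound is largest at $g=0$. For $4\le p\le q$ the pairs $(2,0)$ and $(2,2)$ give $2q$ and $2p+2q-12$. The pair $(2,1)$ gives their mean, and the remaining pairs give no more.

For $d\geq6$ the maximum is reached only at $(2,2)$. It is then greater than $p$, $2p-4$ and $1+f(p-1,q-1)$, so a flat of this dimension has no nonzero weights. Equality in (\ref{count}) then requires $i=j=u_L=u_R=2$. This means that $A=0$ and $\fa=\fa(U)$. By Witt's theorem all such $U$ are equivalent under $O(V_L)\times O(V_R)$. We arrive at the second result.

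\medskip\noindent
{\it For $d\geq3$ the right--hand side of (\ref{bound}) is the exact maximal number of harmonic functions in the complete theory with a coupling of rank $g$. The overall maximum is
\begin{equation}
\N_{\max}=\max(2d+2n+2,\ 4d+2n-8).
\end{equation}
For $d\geq6$ it is attained by a single subspace up to symmetry, namely by $\fa(U)$ with $\dim U_L=\dim U_R=2$.}
\medskip

For the 26--dimensional bosonic string $\N_{\max}=84$. For the heterotic string $\N_{\max}=52$, and a subspace with a curved 3--space carries at most 49 functions. The dimensions 48, 29 and 16 found in \cite{b} are the values of $iq+jp-3ij$ at $(2,0)$, $(1,1)$ and $(0,2)$. Our count includes singular solutions, whereas \cite{b} is concerned with regular extremal black holes.

\section{A dipole}

We return to the truncated theory and take the complex Coulomb potential of \cite{hk},
\begin{equation}
\xi=\xi_1+i\xi_2=\frac1{r-ia\cos\theta},\qquad \rho=\sqrt{r^2+a^2}\,\sin\theta,\qquad z=r\cos\theta .
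\end{equation}
Now $X_1$ and $X_2$ may be any two elements of any flat from section 3. A complex charge is absorbed by their linear combinations.

In these coordinates Eq. (\ref{om}) reads $\Omega_{\varphi,r}=-\sin\theta\,J_\theta$ and $\Omega_{\varphi,\theta}=(r^2+a^2)\sin\theta\,J_r$. Put $\Sigma=r^2+a^2\cos^2\theta$. Integration of (\ref{gam}) and (\ref{om}) with the current (\ref{cur}) gives
\begin{align}
\gamma&=-\frac{(g_{11}+g_{22})\sin^2\theta}{16\,\Sigma}-\frac{\rho^2}{16}\,{\rm Re}\big[(g_{11}-g_{22}-2ig_{12})\,\xi^4\big],\\
\Omega_\varphi&=\frac{(r^2+a^2)\cos\theta}{\Sigma}X_1-\frac{ar\sin^2\theta}{\Sigma}X_2-\frac{a\sin^2\theta}{4\Sigma}[X_1,X_2].
\end{align}
On the two halves of the axis $\Omega_\varphi=\pm X_1$. Hence the Dirac string is absent if and only if the column $(X_1)_{21}$ vanishes. In that case Eq. (\ref{lift}) gives, for $r\to\infty$,
\begin{equation}
B_{m\varphi}\simeq a\,\big((X_2)_{21}\big)_m\frac{\sin^2\theta}r,\qquad
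\Phi\simeq\frac{\frac12\Tr X_1-(X_1)_{11}}r .
\end{equation}

This family contains dipoles which are missing from the list in \cite{hk}. For $d\geq3$ take two orthonormal spacelike columns $C_1,C_2$, of which only $C_1$ has a nonzero first entry. The choice $X_1=C_2C_2^T\G_0$, $X_2=C_1C_1^T\G_0$ has no Dirac string and a nonzero dipole moment. This case, $\sigma=+1$ in the notation of \cite{hk}, was stated there to be impossible.

For $d\geq4$ take $X_1=u_1\vee w$ and $X_2=u_2\vee w$ in a block d), with $u_1$ and $w\neq0$ orthogonal to the first basis vector. Then $(X_1)_{21}=0$. A timelike vector cannot be orthogonal to all of $U$, so $(X_2)_{21}\neq0$. By (\ref{heis}) this extremal dipole has noncommuting generators. A commutator term of this type also occurs in the extremal heterotic solutions of \cite{k}.

\section{A regular solution}

The potentials of section 5 diverge at $\Sigma=0$. To obtain regular fields we use instead the rod potentials known from the vacuum sequences of black holes and Kaluza--Klein bubbles \cite{er,eh,eho}. We put $d=2$ and $y^m=(t,y)$.

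Choose points $a_1<\dots<a_{2K+2}$ on the axis, where $K\geq1$, and let
\[
\zeta_i=z-a_i,\qquad R_i=\sqrt{\rho^2+\zeta_i^2},\qquad \mu_i=R_i-\zeta_i .
\]
The function $\mu_i/\mu_{i+1}$ has a harmonic logarithm. It vanishes like $\rho^2$ on the rod $[a_i,a_{i+1}]$ and is positive elsewhere.

The finite rods will alternately be bubbles and horizons, with a bubble at each end of the chain. We divide the bubbles into two kinds. Let $P_0$, $P_1$ and $P_2$ be the products of $\mu_i/\mu_{i+1}$ over the horizons, the bubbles of the first kind and the bubbles of the second kind. We take three blocks a), two of them timelike:
\begin{gather}
\G=-e^{\xi_1}C_1C_1^T-e^{\xi_2}C_2C_2^T+e^{\xi_3}C_3C_3^T,\nonumber\\
C_1^T=(\cos\beta,\sin\beta,0),\qquad C_2^T=(-\sin\beta,\cos\beta,0),\qquad C_3^T=(0,0,1),\nonumber\\
e^{\xi_1}=P_0P_1,\qquad e^{\xi_2}=P_0P_2,\qquad e^{\xi_3}=P_1P_2,
\end{gather}
with $0<\beta<\pi/2$. The potential (\ref{om}) of the current $\nabla\ln\mu_i$ is $-R_i-\zeta_i$. So, up to a constant in $B_{t\varphi}$, Eq. (\ref{lift}) gives
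\begin{align}
ds^2&=e^\Phi\Big[-P_0\,dt^2+\frac{e^\gamma(d\rho^2+dz^2)+\rho^2d\varphi^2}{P_0P_1P_2}\Big]+P_1P_2\,dy^2,\nonumber\\
e^\Phi&=P_1\sin^2\beta+P_2\cos^2\beta,\label{sol}\\
B_{t\varphi}&=\sin\beta\cos\beta\,\Big[\sum\nolimits_1(R_i-R_{i+1})-\sum\nolimits_2(R_i-R_{i+1})\Big],\nonumber
\end{align}
where $\sum_1$ and $\sum_2$ run over the bubbles of each kind. The functions $P_1$ and $P_2$ have no common zero, so the dilaton is finite everywhere.

To find $\gamma$, assign a vector $\sigma_i$ to each interval $(a_i,a_{i+1})$. It equals $(1,1,0)$ on a horizon, $(1,0,1)$ and $(0,1,1)$ on the two kinds of bubbles, and zero on the two semi--infinite intervals. Then $(\xi_1,\xi_2,\xi_3)=\sum_in_i\ln\mu_i$, where
\[
n_i=\sigma_i-\sigma_{i-1},\qquad \sum_in_i=0,\qquad n_i\cdot n_i=2 .
\]
From $\partial\ln\mu_i=2/(\rho-i\mu_i)$ one obtains
\[
\partial\ln(\rho^2+\mu_i\mu_j)=\partial\ln\mu_i+\partial\ln\mu_j-\frac\rho2\,\partial\ln\mu_i\,\partial\ln\mu_j .
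\]
Hence the solution of (\ref{gam}) which vanishes at infinity is
\begin{equation}\label{eg}
e^\gamma=\prod_{i,j}(\rho^2+\mu_i\mu_j)^{-n_i\cdot n_j/2}.
\end{equation}

Let us examine the axis. For $a_k<z<a_{k+1}$ and $\rho\to0$ one has $\mu_i\simeq\rho^2/(2|\zeta_i|)$ if $i\leq k$, and $\mu_i\simeq2|\zeta_i|$ if $i>k$. Substitution into (\ref{eg}) yields
\begin{equation}\label{Lam}
e^\gamma\simeq\Lambda_k\Big(\frac2\rho\Big)^{\sigma_k\cdot\sigma_k}e^{\sigma_k\cdot(\xi_1,\xi_2,\xi_3)},\qquad
\Lambda_k=\prod_{i\leq k<j}(a_j-a_i)^{-n_i\cdot n_j}.
\end{equation}
On each interval exactly one coefficient $G_{\psi\psi}$ vanishes, like $\rho^2$. Here $\psi=\varphi$ on the semi--infinite intervals, $\psi=t$ on the horizons and $\psi=y$ on the bubbles. The other diagonal coefficients have finite nonzero limits. By (\ref{sol}) and (\ref{Lam}) the limit of $\rho^2G_{\rho\rho}/|G_{\psi\psi}|$ is constant along each interval and equals
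\begin{equation}\label{lim}
1,\qquad4\Lambda_k,\qquad4\Lambda_k\cos^2\beta,\qquad4\Lambda_k\sin^2\beta
\end{equation}
on the semi--infinite intervals, the horizons and the two kinds of bubbles respectively.

So $\varphi$ has the period $2\pi$, and each horizon has the surface gravity $1/(2\sqrt{\Lambda_k})$. Suppose that $\Lambda_k$ takes one value $\Lambda^{(1)}$ on all the bubbles of the first kind and one value $\Lambda^{(2)}$ on all those of the second kind. Then the relations
\begin{equation}\label{L}
L=4\pi\sqrt{\Lambda^{(1)}}\cos\beta=4\pi\sqrt{\Lambda^{(2)}}\sin\beta
\end{equation}
fix $\beta$ and the period $L$ of $y$ so that no conical singularity remains.

Near an end point $a_k$ we use the coordinates $\eta_\pm^2=R_k\pm\zeta_k$. Then
\[
\rho=\eta_+\eta_-,\qquad d\rho^2+dz^2=(\eta_+^2+\eta_-^2)(d\eta_+^2+d\eta_-^2).
\]
Each $\mu_i$ and each $\rho^2+\mu_i\mu_j$ is a monomial in $\eta_\pm^2$ times a positive analytic function of $\eta_\pm^2$. The only exception is $\rho^2+\mu_k^2=\eta_-^2(\eta_+^2+\eta_-^2)$. Since $n_k\cdot n_k=2$, the extra factor enters (\ref{eg}) with the power $-1$ and cancels in the metric.

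The powers of $\eta_\pm$ are fixed by the behaviour on the two adjacent intervals. Thus
\[
ds^2=F(d\eta_+^2+d\eta_-^2)+F_+\eta_+^2d\psi_+^2+F_-\eta_-^2d\psi_-^2+F_0\,d\psi_0^2,
\]
where $(\psi_+,\psi_-,\psi_0)$ is a permutation of $(t,y,\varphi)$, and $F$, $F_\pm$, $F_0$ are nonvanishing analytic functions of $\eta_\pm^2$. By (\ref{lim}) the ratio $F/F_\pm$ is constant on $\eta_\pm=0$. The metric is therefore analytic in the Cartesian coordinates, or for $\psi=t$ the Kruskal coordinates, of the planes $(\eta_\pm,\psi_\pm)$. The same argument with $\rho$ as the radius applies inside each interval. The dilaton is analytic in these coordinates too.

Next consider the Kalb--Ramond field. Let $\ell_\alpha$ and $z_\alpha$ be the lengths and centres of the bubbles, $\alpha=0,\dots,K$. On the axis outside a bubble, its term $R_i-R_{i+1}$ equals $\pm\ell_\alpha$. So $B_{t\varphi}$ is constant on each horizon, and it vanishes on both semi--infinite intervals if
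\begin{equation}\label{dirac}
\sum\nolimits_1\ell_\alpha=\sum\nolimits_2\ell_\alpha .
\end{equation}
This is the condition for the absence of a Dirac string. The function $B_{t\varphi}$ is analytic in $\eta_\pm^2$, and the forms $\eta_\pm^2d\psi_\pm$ are regular. Hence $H=dB_{t\varphi}\wedge dt\wedge d\varphi$ is regular on the axis, the bubbles and the horizons.

At infinity the metric tends to that of the 4--dimensional Minkowski space times a circle. With $\rho=r\sin\theta$, $z=r\cos\theta$ one finds
\begin{equation}\label{mom}
B_{t\varphi}\simeq\sin\beta\cos\beta\,\Big(\sum\nolimits_2\ell_\alpha z_\alpha-\sum\nolimits_1\ell_\alpha z_\alpha\Big)\frac{\sin^2\theta}r,\qquad
\Phi\simeq-\frac1r\sum\nolimits_1\ell_\alpha .
\end{equation}

It remains to satisfy (\ref{dirac}) and the equalities between the $\Lambda_k$. For $K=1$ take a horizon of length $h$ between two bubbles of different kinds and equal length $\ell$. Eq. (\ref{Lam}) gives $\Lambda^{(1)}=\Lambda^{(2)}=\ell(2\ell+h)$. So for all $\ell,h>0$ there is a regular solution with
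\begin{equation}
\beta=\frac\pi4,\qquad L=2\pi\sqrt{2\ell(2\ell+h)},\qquad B_{t\varphi}\simeq\frac{\ell(\ell+h)\sin^2\theta}{2r}.
\end{equation}

For $K\geq2$ let the two outer bubbles be of the first kind and the inner ones of the second. Fix the centres so that $z_0<z_1<\dots<z_{K-1}<(z_0+z_K)/2$, and put $\ell_\alpha=\varepsilon x_\alpha$.

In the product (\ref{Lam}) for a given bubble, the only pair of points which merges as $\varepsilon\to0$ is the pair of its own ends. Its exponent is 1 for an outer bubble and 2 for an inner one. So $\Lambda=\varepsilon x_\alpha\lambda_\alpha$ in the first case and $\Lambda=(\varepsilon x_\alpha\lambda_\alpha)^2$ in the second. Here the $\lambda_\alpha$ are positive analytic functions of $\varepsilon x_0,\dots,\varepsilon x_K$ near the origin. The two vectors $n_i$ of an inner bubble add up to zero, and those of an outer bubble to $\pm(1,1,0)$. It follows that $\lambda_0=\lambda_K=z_K-z_0$ at $\varepsilon=0$.

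All the conditions hold if
\begin{gather*}
x_0\lambda_0=x_K\lambda_K,\qquad x_0+x_K=1,\\
x_1\lambda_1=\dots=x_{K-1}\lambda_{K-1},\qquad x_1+\dots+x_{K-1}=1 .
\end{gather*}
At $\varepsilon=0$ this is a nondegenerate linear system of $K+1$ equations. Its solution is positive and has $x_0=x_K=1/2$. By the implicit function theorem a positive solution exists for all small $\varepsilon>0$. The dipole moment in (\ref{mom}) is nonzero by our choice of the centres.

The circle $y$ shrinks at both ends of each horizon rod, while the circle $\varphi$ does not. Each horizon is therefore a ring $S^2\times S^1$. This completes the third result.

\medskip\noindent
{\it For every $K\geq1$ the truncated 5--dimensional theory has static harmonic solutions with $K$ nondegenerate ring horizons, a nonzero Kalb--Ramond dipole moment and a nonzero dilaton charge. They approach the 4--dimensional Minkowski space times a circle. They are analytic on and outside the horizons and have no Dirac strings or conical singularities.}
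\medskip

Adding flat directions extends these solutions to every $d\geq2$. A boost along an added direction also produces a spatial dipole component $B_{m\varphi}$.

Eq. (\ref{sol}) admits an independent check. Put $v=\sin\beta\cos\beta\,(P_1-P_2)e^{-\Phi}$. Then $e^{-\Phi}ds^2+e^\Phi(dw+v\,dy)^2$ is a 6--dimensional vacuum Weyl metric \cite{er} with the compact part
\[
P_1(\sin\beta\,dw+\cos\beta\,dy)^2+P_2(\cos\beta\,dw-\sin\beta\,dy)^2 .
\]
Thus, after dualization of $H$, the local form (\ref{sol}) is a twisted Kaluza--Klein reduction of the kind discussed in \cite{dggh,er}. What we have added is the simultaneous removal of the Dirac string and of all the conical singularities, for any $K$.

The closest earlier solutions known to us are the dipole rings on bubbles of Yazadjiev and Nedkova \cite{yn}. They belong to the Einstein--Maxwell theory without a dilaton and are obtained by a 2--soliton transformation. Their dual potential in general takes different values on the two halves of the axis.

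\section{Conclusion}

We have listed all the harmonic subspaces of the truncated bosonic string theory. They are assembled from five types of blocks, of which only one is noncommutative. In the complete bosonic and heterotic theories we have found the maximal number of harmonic functions for each rank of the gravitational coupling, and for $d\geq6$ we have identified the largest subspace. The dipoles of \cite{hk} are part of the explicit family of section 5. With rod potentials the harmonic ansatz also gives dipoles which are regular on and outside any number of horizons.

Several questions remain. For the complete theory we have not listed the maximal flats of smaller dimension, although Eqs. (\ref{block}) and (\ref{AE}) should make this possible. Our results concern free harmonic potentials, so they do not cover systems in which some potentials act as sources for others. We make no claim about the regularity of the Coulomb dipoles of section 5, and we have not studied the stability of the rings of section 6. It would also be interesting to find the analogue of the bound (\ref{bound}) for the $E_{8(8)}$ model of the type II string.

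\end{document}
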